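# A short proof of the sharp support thresholds for smeariness on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal (2026) determined how far the support of a density on $\mathbb S^m$ must extend from a local Fréchet mean before that mean can be fully or directionally smeary. We give a short, self-contained proof of both of his main theorems, with every computation done by hand. The fourth-order coefficient is obtained by applying the Laplacian twice. It then factors, and the threshold in every dimension $m\ge4$ solves $W(r)=4/(m-3)$ for a single increasing function $W$. One balancing lemma gives both families of extremal examples.

## 1. The theorem

Let $m\ge2$. Fix any point $N$ of the unit sphere $\mathbb S^m$ and identify $T_N\mathbb S^m$ with $\mathbb R^m$. Write $d$ for geodesic distance, and $B(r)$, $\overline B(r)$ for the open and closed balls about $N$. For a finite measure $\mu$ whose support omits $-N$, put
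$$F_\mu(x)=\int d(x,y)^2\,d\mu(y),\qquad \widetilde F_\mu(z)=F_\mu(\exp_N z).$$
The function $d(x,y)^2$ is smooth where $y\ne-x$, and $\operatorname{supp}\mu$ is compact. So $F_\mu$ is smooth near $N$ and may be differentiated under the integral. Set
$$H=D^2\widetilde F_\mu(0),\qquad Q(w)=D^4\widetilde F_\mu(0)[w,w,w,w].$$

Call $\mu$ *admissible* if it is an absolutely continuous probability measure whose support omits $-N$. Call it *radial* if it is invariant under all isometries fixing $N$.

Following [6], $\mu$ is *smeary* at $N$ if $N$ is an isolated local minimum of $F_\mu$ and $H$ is singular. It is then *fully* smeary if $H=0$, and *directionally* smeary otherwise. It is *2-smeary* if, in addition, $D^3\widetilde F_\mu(0)[w,w,w]=0$ and $Q(w)>0$ for all nonzero $w\in\ker H$.

For $0<r<\pi$ and $c=\cot r$, define
$$b_m(r)=1+(m-1)rc,$$
$$h_m(r)=-\frac{m-1}{12m(m+2)}\Big\{3(m-3)rc^3+(m-7)rc-3(m-3)c^2+4\Big\}.\tag{1}$$
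Lemma 1 shows that $b_m$ has exactly one zero $R_m$, and that for $m\ge4$ the function $h_m$ has exactly one zero $S_m$, with $\pi/2<R_m<S_m<\pi$.

**Theorem.** *In (A) and (B), let $\mu$ be admissible.*

**(A)** *If $\operatorname{supp}\mu\subset\overline B(\pi/2)$, then $H$ is positive definite, so $\mu$ is not smeary at $N$. If $\operatorname{supp}\mu\subset\overline B(R_m)$, then $H\ne0$, and $H$ is positive definite when $\mu$ is radial.*

**(B)** *Suppose that $m\in\{2,3\}$, or that $m\ge4$ and $\operatorname{supp}\mu\subset\overline B(S_m)$. Then $Q(w)<0$ for some $w$. If $H=0$, then $N$ is not a local minimum; thus $\mu$ is not fully smeary at $N$. If $\mu$ is also radial, then $Q(w)<0$ for every $w\neq0$, the condition $H=0$ makes $N$ a strict local maximum, and $\mu$ is not smeary at $N$.*

**(C)** *Let $m\ge4$ and $0<\varepsilon<\pi-S_m$. There is a radial admissible measure with smooth density which is fully 2-smeary at $N$, is supported in $B(S_m+\varepsilon)$, and has positive mass outside $\overline B(S_m)$. Moreover*
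$$S_m=\frac\pi2+\frac{8}{\pi m}+O(m^{-2}).$$
*Hence, for each $\varepsilon_0>0$, such measures exist inside $B(\pi/2+\varepsilon_0)$ for all large $m$.*

**(D)** *Let $m\ge2$ and $\varepsilon>0$, and let $V\subset\mathbb R^m$ be a subspace of codimension $k$, where $1\le k<m$. There is an admissible measure $\nu$ with smooth density, supported in $B(\pi/2+\varepsilon)$, which is directionally 2-smeary at $N$. Its Hessian is positive semidefinite with kernel $V$, and $D^3\widetilde F_\nu(0)=0$.*

This contains both main theorems of Pal [6]. His Theorem 5.1 consists of the radial cases of (A) and (B), together with (C). In his Theorem 6.1, parts (i) and (ii) are (A), part (iii) is (D) with $k=1$, part (iv) is in (B), and part (v) is in (C).

### Previous work

The Hessian of $d^2$ is classical, as is its positivity within an open hemisphere; see Afsari [1]. Eltzner and Huckemann [3] found smeary means on spheres of dimension at least two.

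Eltzner [2] studied the second and fourth derivatives for uniform measures on geodesic spheres and identified radii at which they change sign. He bounded these radii by $\pi/2+16/(\pi(m-3))$ and obtained smeary local means by adding an atom at $N$. Tran [8] computed the full derivative tensors of $d^2$ through order four. He excluded radial smeariness for admissible measures when $m=2,3$ and gave absolutely continuous examples when $m\ge4$. Tran, Eltzner and Huckemann [9] obtained directional degeneracy from three atoms, one at $N$ and two near $-N$.

The sharp thresholds for densities are due to Pal [6], whose proof is the only one of the full statement that I know.

### What is new

The contribution is the proof, which makes three simplifications.

1. **The fourth-derivative tensor is never computed.** The proof in [6] starts from a computer-algebra expansion of $d^2$ in an arbitrary direction, and [8] computes the whole tensor. We need its average, which comes from two applications of the radial Laplacian.
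2. **One factorization gives all the sign information.** Formula (6) replaces the separate arguments in [6] for $m=2$, for $m=3$, for $r<\pi/2$, for crossing the zero when $m\le6$ and when $m\ge7$, and for $m\to\infty$.
3. **One lemma replaces two constructions.** Both examples follow from strict inequalities for a measure at a single radius. In the directional case, the quartic term is positive because $\arccos^2$ is convex. No estimates on bump functions or angular moments are needed.

The argument also gives a little more than is stated in [6]: every intermediate rank in (D), non-radial measures in (B) when $m=2,3$, and the constant $8/\pi$ in (C). As in [6], all minima are local. No result from the cited papers is used below.

## 2. The signs of $b_m$ and $h_m$

For $0<r<\pi$ put
$$q=r\cot r,\qquad p=1-q,\qquad g=\frac{3p'}{r}-2 .$$
Euler's cotangent series
$$p(r)=2\sum_{j\ge1}\zeta(2j)\Big(\frac r\pi\Big)^{2j}=\frac{r^2}{3}+\frac{r^4}{45}+\cdots$$
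has positive coefficients. Hence so does $g=\frac4{15}r^2+\cdots$. Therefore
$$p\text{ and }g\text{ are positive and strictly increasing, and }3p\ge r^2.\tag{2}$$
Also $p(\pi/2)=1$, and $p\to\infty$ as $r\to\pi$.

Direct differentiation gives $p'=r-p\cot r$, so
$$g=1-\frac{3pq}{r^2}.\tag{3}$$
The same identity reads $p'\sin^2r=r-\sin r\cos r$. Differentiating once more gives
$$p''+2p'\cot r=2.\tag{4}$$
By (3), $qg=rc-3c^2+3rc^3$. Thus (1) can be written as
$$h_m=-\frac{m-1}{12m(m+2)}\big\{4p+(m-3)qg\big\}.\tag{5}$$

**Lemma 1.**

1. *$b_m$ is positive on $(0,R_m)$ and negative on $(R_m,\pi)$, for some $R_m\in(\pi/2,\pi)$.*
2. *$h_2$ and $h_3$ are negative on $(0,\pi)$.*
3. *For $m\ge4$, $h_m$ is negative on $(0,S_m)$ and positive on $(S_m,\pi)$, for some $S_m\in(R_m,\pi)$. Moreover $S_m=\pi/2+8/(\pi m)+O(m^{-2})$.*

*Proof.* Part 1 follows from $b_m=m-(m-1)p$ and the properties of $p$.

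For the rest, factor (5):
$$h_m=\frac{(m-1)\,p}{12m(m+2)}\,\big\{(m-3)W-4\big\},\qquad W:=-\frac{qg}{p}=\Big(1-\frac1p\Big)g.\tag{6}$$
The function $W$ does not depend on $m$.

- On $(0,\pi/2]$ we have $0\le q<1$, so (2) and (3) give $0<g\le1-q=p$. Hence $-1<W\le0$.
- On $[\pi/2,\pi)$ both $1-1/p$ and $g$ are nonnegative and strictly increasing, and $g\to\infty$ by (3). Hence $W$ increases strictly from $0$ to $\infty$.

So $(m-3)W-4$ is always negative when $m=2,3$. When $m\ge4$ it changes sign exactly once, from negative to positive, at the point $S_m>\pi/2$ given by
$$W(S_m)=\frac4{m-3}.$$

At $r=R_m$, for $m\ge4$, we have $p=m/(m-1)\le4/3$ and $-q\le1/3$. Then (3) gives $g\le1+4/(3R_m^2)<2$. Thus $W(R_m)=g(R_m)/m<2/m<W(S_m)$, so $R_m<S_m$.

Finally, $W(\pi/2)=0$ and $W'(\pi/2)=p'(\pi/2)g(\pi/2)=\pi/2$. Inverting $W$ to the right of $\pi/2$ gives the expansion of $S_m$. ∎

## 3. Two derivative formulas

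Let $\mu$ be a probability measure whose support omits $-N$ and which has no atom at $N$. Write a $\mu$-distributed point as $y=\exp_N(R\Theta)$, with $0<R<\pi$ and $|\Theta|=1$, and let $\mathbb E$ denote expectation.

**The Hessian.** For a unit vector $w$, the distance $\rho(t)=d(\exp_N(tw),y)$ satisfies the cosine law
$$\cos\rho(t)=\cos R\cos t+\langle w,\Theta\rangle\sin R\sin t.\tag{7}$$
Differentiating gives $\rho'(0)=-\langle w,\Theta\rangle$ and $\rho''(0)=(1-\langle w,\Theta\rangle^2)\cot R$. This yields the classical formula
$$\tfrac12H(w,w)=\mathbb E\big[q(R)+p(R)\langle w,\Theta\rangle^2\big].\tag{8}$$

**The spherical mean.** For $f$ smooth near $N$, let $M_f(t)$ be the average of $f(\exp_N(tw))$ over unit vectors $w$.

**Lemma 2.** *As $t\to0$,*
$$M_{F_\mu}(t)=F_\mu(N)+\frac{\mathbb E\,b_m(R)}{m}\,t^2+\mathbb E\,h_m(R)\,t^4+O(t^6).$$
*In particular, $\operatorname{tr}H=2\,\mathbb E\,b_m(R)$, and the average of $Q$ over unit vectors is $24\,\mathbb E\,h_m(R)$.*

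*Proof.* On functions of the distance $r$ from a point, the Laplacian of $\mathbb S^m$ acts as
$$\Delta=\partial_r^2+(m-1)\cot r\,\partial_r .$$
Since $\Delta$ commutes with averaging over rotations about $N$,
$$M_{\Delta f}=M_f''+(m-1)\cot t\;M_f'.$$
The function $M_f$ is smooth and even, say $M_f(t)=f(N)+c_2(f)t^2+c_4(f)t^4+O(t^6)$. Insert $\cot t=1/t-t/3+O(t^3)$ and compare the coefficients of $1$ and $t^2$:
$$\Delta f(N)=2m\,c_2(f),\qquad c_2(\Delta f)=4(m+2)c_4(f)-\tfrac23(m-1)c_2(f).$$
The first identity also applies to $\Delta f$. Therefore
$$c_2(f)=\frac{\Delta f(N)}{2m},\qquad c_4(f)=\frac{3\Delta^2f(N)+2(m-1)\Delta f(N)}{24m(m+2)}.\tag{9}$$
(These are the first terms of Pizzetti's mean-value expansion [7], in its spherical form; see [4] for general manifolds.)

Now take $f=r^2$ with $r=d(\cdot,y)$. Then $\Delta f=2b_m=2m-2(m-1)p$. By (4) and the definition of $g$,
$$3\Delta p=6+3(m-3)p'\cot r=6+(m-3)q(g+2).$$
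Consequently
$$3\Delta^2f+2(m-1)\Delta f=-2(m-1)\{3\Delta p-2b_m\}=-2(m-1)\{4p+(m-3)qg\}.$$
At $N$ we have $r=R$, so (9) and (5) give $c_2(f)=b_m(R)/m$ and $c_4(f)=h_m(R)$. Integrating over $y$ proves the lemma. ∎

In [6], $h_m$ is introduced as the directional average of the quartic Taylor coefficient of $d^2$. The identity $c_4(f)=h_m(R)$ confirms that this agrees with (1).

## 4. The obstructions

An admissible measure gives no mass to $N$ or to any geodesic sphere. So $\operatorname{supp}\mu\subset\overline B(r)$ implies $0<R<r$ almost surely. Also, if $\mu$ is radial, then
$$\widetilde F_\mu(z)=M_{F_\mu}(|z|),\tag{10}$$
so $H$ is a multiple of the identity and $Q(w)$ is a multiple of $|w|^4$.

**Proof of (A).** If $R<\pi/2$ almost surely, then (8) gives $\frac12H(w,w)\ge\mathbb E\,q(R)>0$ for every unit vector $w$.

If $R<R_m$ almost surely, then $\operatorname{tr}H=2\,\mathbb E\,b_m(R)>0$. So $H\neq0$, and $H$ is positive definite in the radial case. ∎

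**Proof of (B).** Lemma 1 gives $\mathbb E\,h_m(R)<0$. By Lemma 2, $Q$ has negative average, so it takes a negative value. If $H=0$, then Lemma 2 gives $M_{F_\mu}(t)<F_\mu(N)$ for all small $t>0$. Hence $N$ is not a local minimum.

In the radial case, (10) turns these two statements into $Q(w)<0$ for all $w\ne0$ and, when $H=0$, a strict local maximum at $N$. A singular multiple of the identity is zero, so $\mu$ is not smeary at $N$. ∎

## 5. The examples

We cancel a negative second derivative by adding mass at $N$, as in [2, 3, 9]. Smoothing before choosing the weights keeps the cancellation exact.

Fix an orthogonal splitting $\mathbb R^m=U\oplus V$ with $V\ne0$. The group $G=O(U)\times O(V)$ acts on $\mathbb S^m$ by isometries fixing $N$. Let $\lambda$ be a finite $G$-invariant measure whose support omits $-N$. The Taylor polynomials of $\widetilde F_\lambda(u+v)$, for $u\in U$ and $v\in V$, are $G$-invariant, hence are polynomials in $|u|^2$ and $|v|^2$. Thus
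$$\widetilde F_\lambda(u+v)=F_\lambda(N)+\alpha(\lambda)|v|^2+\beta(\lambda)|v|^4+\gamma(\lambda)|u|^2+o\big(|u|^2+|v|^4\big).\tag{11}$$
The error consists of multiples of $|u|^4$ and $|u|^2|v|^2$, and a Taylor remainder of order six. When $U=0$, omit $\gamma$ and all conditions on it.

Each of $\alpha,\beta,\gamma$ is the $\lambda$-integral of a fixed function of $y$ that is continuous for $y\neq-N$, namely a Taylor coefficient of $d(\cdot,y)^2$ along a fixed geodesic through $N$. For the point mass $\delta$ at $N$ we have $\widetilde F_\delta(z)=|z|^2$, so $(\alpha,\beta,\gamma)(\delta)=(1,0,1)$.

**Lemma 3.** *Let $0<r<\pi$, and let $\sigma$ be a $G$-invariant probability measure on $\{d(N,\cdot)=r\}$ with*
$$\alpha(\sigma)<0,\qquad\beta(\sigma)>0,\qquad\gamma(\sigma)>\alpha(\sigma).$$
*For every small $\eta>0$ there is a $G$-invariant admissible measure $\nu$ with smooth density such that:*

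- *$\nu$ is supported in $\overline B(r+\eta)$ and has positive mass outside $B(r-\eta)$;*
- *$\nu$ is 2-smeary at $N$, its Hessian is positive semidefinite with kernel $V$, and $D^3\widetilde F_\nu(0)=0$.*

*Proof.* Choose a smooth kernel $K_\eta(x,y)\ge0$ that depends only on $d(x,y)$, vanishes for $d(x,y)\ge\eta$, and has integral one in $x$. Let $\lambda_\eta$ be the measure with density $\int K_\eta(x,y)\,d\lambda(y)$. Then $\sigma_\eta$ and $\delta_\eta$ are $G$-invariant and have smooth densities. They are supported within distance $\eta$ of the supports of $\sigma$ and $\delta$, and converge weakly to these measures as $\eta\to0$. So their coefficients $\alpha,\beta,\gamma$ converge too.

For small $\eta$, both weights in
$$\nu=\alpha(\delta_\eta)\,\sigma_\eta+\big(-\alpha(\sigma_\eta)\big)\,\delta_\eta$$
are therefore positive. By linearity $\alpha(\nu)=0$, while as $\eta\to0$,
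$$\beta(\nu)\to\beta(\sigma)>0,\qquad\gamma(\nu)\to\gamma(\sigma)-\alpha(\sigma)>0 .$$
Take $\eta$ small and normalize $\nu$ to mass one. The support assertions hold by construction, and the derivative assertions follow from (11).

Differentiating the Taylor expansion behind (11) gives, for small $z=u+v\ne0$,
$$\langle z,\nabla\widetilde F_\nu(z)\rangle=2\gamma(\nu)|u|^2+4\beta(\nu)|v|^4+o\big(|u|^2+|v|^4\big)>0 .$$
So $N$ is a strict local minimum, with no other critical point nearby. ∎

**Proof of (C).** Take $U=0$ and $S_m<r<S_m+\varepsilon$. Let $\sigma$ be uniform on the geodesic sphere of radius $r$ about $N$. Since $r>S_m>R_m$, Lemmas 1 and 2 give
$$\alpha(\sigma)=b_m(r)/m<0,\qquad\beta(\sigma)=h_m(r)>0.$$
Apply Lemma 3 with $\eta$ so small that $S_m<r-\eta$ and $r+\eta<S_m+\varepsilon$. The expansion of $S_m$ was proved in Lemma 1. ∎

**Proof of (D).** Take $U=V^\perp$ and $\pi/2<r<\min(\pi,\pi/2+\varepsilon)$. Let $\sigma$ be the law of $\exp_N(r\Theta)$, where $\Theta$ is uniform on the unit sphere of $U$. For $k=1$ this is a symmetric pair of atoms, as in [9]. By (8),
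$$\alpha(\sigma)=q(r)<0,\qquad\gamma(\sigma)=q(r)+p(r)/k>\alpha(\sigma).$$

It remains to show that $\beta(\sigma)>0$. The function $\phi=\arccos^2$ is convex on $(-1,1)$, because $\phi'(\cos s)=-2s/\sin s$ and $\cos s$ both decrease for $0<s<\pi$. For a unit vector $v\in V$, the cosine law (7) and the tangent-line inequality at $\cos r$ give
$$\begin{aligned}\widetilde F_\sigma(tv)=\phi(\cos r\cos t)&\ge r^2+2q(r)(1-\cos t)\\&=r^2+q(r)t^2-\frac{q(r)}{12}t^4+O(t^6).\end{aligned}$$
The left side equals $r^2+q(r)t^2+\beta(\sigma)t^4+O(t^6)$. Hence $\beta(\sigma)\ge-q(r)/12>0$. Apply Lemma 3 with $\eta$ so small that $r+\eta<\pi/2+\varepsilon$. ∎

This completes the proof of the theorem. For the statistical meaning of smeariness, see [3, 5].
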